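\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\title{Polynomial Lower Bounds for Matroid Intersection\\
under Random Arrivals and Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Farhadi, Hajiaghayi and Mahdavi recently showed that one pass over a random-order
stream suffices for a $(1-\epsilon)$-approximate maximum weight matching. The earlier
guarantee of $2/3$, due to Bernstein and, with weights, to Hashemi and Wrzos-Kaminska,
is known to extend to matroid intersection. We show that the approximation scheme does
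not extend, even if many more passes are allowed.

Given oracle access to two matroids of rank $r$ on $n$ elements, a
$(1-\epsilon)$-approximation requires $\Omega(\epsilon^{-1/3}/\log(1/\epsilon))$ passes
over a random-order stream. This holds for estimating the optimum, for algorithms that
store $\epsilon^2n/4$ elements and make $\exp(\epsilon^4r)$ adaptive rank queries, and
when each pass has a fresh random order. The same bound holds for the number of turns
in the robust communication model. Since polynomially many passes in $1/\epsilon$
suffice in any order, the pass complexity in random order is $(1/\epsilon)^{\Theta(1)}$.
\end{abstract}

\section{Introduction}

In the matroid intersection problem we are given two matroids on a common ground set,
and we seek a largest set that is independent in both. Bipartite matching is the case
of two partition matroids. In the streaming model the elements arrive one by one, and
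the algorithm can keep only a few of them.

Streaming results for matching have repeatedly been lifted to matroid intersection
without loss. In adversarial order, one pass gives a ratio of $1/2-\epsilon$ even with
weights \cite{GJS}, and $1/2$ is optimal already for matching \cite{AJX}. A number of
passes depending only on $\epsilon$ gives $1-\epsilon$, both for matching \cite{ALT}
and for matroids \cite{HK}. In random order, Bernstein \cite{Ber} obtained
$2/3-\epsilon$ for matching in one pass, and Hashemi and Wrzos-Kaminska \cite{HW}
extended this to weighted graphs. Both results were then lifted to matroids, by Huang
and Sellier \cite{HS} and by Dudeja and Grilnberger \cite{DG}.

Farhadi, Hajiaghayi and Mahdavi \cite{FHM} have now settled the random-order problem
for graphs, with a one-pass, polynomial-time $(1-\epsilon)$-approximation in
semi-streaming space. For matching, then, a random order removes the need for further
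passes. We prove that for matroid intersection the number of passes remains polynomial
in $1/\epsilon$.

The algorithm accesses the matroids by rank queries on the elements it holds (see
Section~\ref{sec:models}). In the \emph{gap problem} with parameters $(\epsilon,r,n)$,
two matroids of rank $r$ on $n$ elements either have a common basis, or have no common
independent set of size at least $(1-\epsilon)r$. The algorithm must decide which, with
probability at least $2/3$. Any $(1-\epsilon)$-approximation solves this problem. We
call the parameters \emph{admissible} if $\epsilon$ is below a sufficiently small
absolute constant, $r\ge\epsilon^{-4}$ and $n\ge4r/\epsilon^2$.

\begin{bigthm}\label{thm:stream}
For admissible $(\epsilon,r,n)$, a random-order streaming algorithm for the gap problem
that stores at most $\epsilon^2n/4$ elements and makes at most $\exp(\epsilon^4r)$
queries needs
\[
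\Omega\!\left(\frac{\epsilon^{-1/3}}{\log(1/\epsilon)}\right)
\]
passes. This holds whether the passes repeat one random order or use independent ones.
\end{bigthm}

For constant $\epsilon$, the memory in Theorem~\ref{thm:stream} is a constant fraction
of the stream. Taking $n$ to be a large power of $r$ therefore rules out any given
polynomial memory bound in $r$. The theorem also applies to the exact problem. With
$\epsilon=r^{-1/5}$ and $n=r^a$ for a constant $a\ge2$, deciding whether a common basis
exists takes $\Omega(r^{1/15}/\log r)$ random-order passes, if the algorithm makes
polynomially many queries and stores $r^{a-1}$ elements.

We also consider the robust communication model \cite{CCM}, where the input is divided
randomly among the parties. For matching, one message from Alice to Bob gives
$5/6-\epsilon$ by \cite{AzB,HW}, and now $1-\epsilon$ by \cite{FHM}. Matroid
intersection requires a long interaction.

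\begin{bigthm}\label{thm:comm}
For admissible $(\epsilon,r,n)$ and any number of parties greater than one, a robust
protocol for the gap problem that transmits at most $\epsilon^2n/4$ elements and makes
at most $\exp(\epsilon^4r)$ queries needs $\Omega(\epsilon^{-1/3}/\log(1/\epsilon))$
turns.
\end{bigthm}

The polynomial form of these bounds is the right one. Algorithms whose number of passes
depends only on $\epsilon$ are due to Huang and Kobayashi \cite{HK}. For completeness,
Section~\ref{sec:upper} gives a short proof that $O(\epsilon^{-3})$ passes suffice in
any order. We do not determine the exponent. Our lower bounds also use the limit on the
number of queries, and they say nothing about algorithms that exceed it.

\subsection{Related Work}

For random-order matching, Assadi and Behnezhad \cite{AB} rule out a ratio of
$1-\Theta(1/\log n)$ in one semi-streaming pass. By \cite{FHM}, no lower bound for
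matching can rule out a constant ratio below $1$ in this model. In adversarial order,
Liu, Naidu, Nguyen and Sundaresan \cite{LNNS} prove that $(1-\epsilon)$-approximate
matching needs $\Omega(\log(1/\epsilon))$ semi-streaming passes. Their bound counts
bits of memory and has no restriction on computation. Ours is in the oracle model, is
exponentially larger, and holds in random order.

Our proof uses several known ideas. Layered networks are standard in multi-pass lower
bounds \cite{GO}. Hiding a random partition behind slightly increasing capacities goes
back to Karp, Upfal and Wigderson \cite{KUW}; see also Svitkina and Fleischer
\cite{SF}. Chakrabarty, Chen and Khanna \cite{CCK} use hidden partitions to bound the
\emph{parallel} complexity of matroid intersection, whereas our algorithms may be fully
adaptive. Splitting information into many pieces, so that a random part of the input
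misses one of them, appears in \cite{CCM} and in the XOR gadgets of \cite{AB}.

\section{Technical Overview}

\subsection{Hidden Classes}

Consider a layered network with unit-capacity nodes. Routing disjoint paths through it
is a matroid intersection problem, in which taking all nodes is a trivial solution and
each path gains one more element. Divide every layer secretly into \emph{classes} of
equal size. Almost all arcs are \emph{fillers}, which stay within a class. A few
special arcs lead from one class to the next, and the paths must visit all classes in
order.

Each class imposes a capacity constraint. We make the capacities of later classes
slightly larger, and we also bound their total. A set chosen without knowledge of the
later classes is spread evenly over them, so it meets the bound on the total first.
Rank queries then reveal nothing about these classes, and their special arcs look like
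fillers.

\subsection{Why Random Order Breaks This Instance}

Once a class is known, the arcs leaving it can be recognized. In random order a small
sample of them arrives almost at once, and this is a sample of the next class.
Contracting the sample uses up the slack of that class, and submodular minimization
then finds it. So the algorithm advances one class in a tiny fraction of a pass. We
cannot compensate with more slack, because slack also increases the value of the
trivial solution.

\subsection{Chains and Decoys}

We replace each special arc by a \emph{chain} of $m$ arcs, joined at individual nodes.
We also add \emph{decoy} chains, equally many into each of the other undiscovered
classes. The last arcs of all the chains are now evenly spread, so a sample of them
reveals nothing. The useful chains can be recognized at their beginning, and to exploit
this the algorithm must follow them to their end. Half of the stream contains only a
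$2^{-m}$ fraction of the chains in full. For logarithmic $m$ this is less than the
slack, so it has no effect on the answers to queries. In a graph, by contrast, such a
small sample can be detected, and the algorithm of \cite{FHM} is built on estimates of
this kind.

The decoys must not create new paths. A filler can move between any two nodes of a
class, so it could carry a path from a useful chain onto a decoy. We prevent this by
placing the nodes of each chain in a different class in every layer. A filler then
leads only into a class that the chains have already left.

Finally, we mirror the network, so that the algorithm is equally slow from the sink.
With $P$ stages on each side there are $C=O(P\log P)$ layers and $C$ classes, and the
useful paths occupy a $1/C$ fraction of one class. This gives $\epsilon\approx C^{-3}$.

\section{Notation and Preliminaries}

The matroids are $\M_1$ and $\M_2$, with ground set $E$ and rank functions $\rho_1$ and
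$\rho_2$. We write $\rho_i(S\mid T)=\rho_i(S\cup T)-\rho_i(T)$. For $H\subseteq E$, let
$\mu(H)$ be the maximum size of a common independent subset of $H$.

\subsection{Models}\label{sec:models}

Elements have names, and the set of names is known. A query asks for the rank, in one
of the matroids, of a set of elements that are currently held.

\begin{description}
\item[Random-order streams] In each pass the elements arrive in a uniformly random
order. The algorithm holds the elements that it stores, including the one just read. A
discarded element is unavailable until it arrives again. We count only stored elements;
other memory and computation are free.
\item[Robust communication model] Each element is given independently to a uniformly
random party. The parties take turns according to a fixed schedule. In its turn, a party
holds its own elements and all elements transmitted so far. It may make queries and then
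broadcast some of its elements and any number of bits. The last party gives the answer.
\end{description}

For bipartite matching this oracle model is no obstacle. By storing one edge at each
vertex, an algorithm can identify the endpoints of every arriving edge.

\subsection{Matroids}

A \emph{cover} of $H$ is a pair $(Y,Z)$ of subsets of $E$ with $H\subseteq Y\cup Z$.

\begin{thm}[Edmonds \cite{Edm}]\label{thm:edmonds}
$\mu(H)$ is the minimum of $\rho_1(Y)+\rho_2(Z)$ over all covers $(Y,Z)$ of $H$.
\end{thm}

We use direct sums and two other standard operations on matroids \cite{Oxley}.
\emph{Truncation} to $b$ keeps the independent sets of size at most $b$.
\emph{Elongation} by $z$ makes a set independent if its size exceeds its rank by at most
$z$.

\subsection{Concentration Inequalities}

\begin{lemma}\label{lem:conc}
Assign $N$ names uniformly at random to $N$ objects, of which $b$ are red. Let $X$ be a
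fixed nonempty set of names, and let $R$ be the number of them assigned to red objects.
For every integer $z\ge1$,
\[
\text{(a)}\ \ \Pr\left[R\ge \frac{|X|b}{N}+z\right]\le e^{-2z^2/|X|},
\qquad
\text{(b)}\ \ \Pr[R\ge z]\le\left(\frac{e|X|b}{zN}\right)^z .
\]
\end{lemma}

Part (a) is Hoeffding's inequality for sampling without replacement \cite{Hoe}. Part (b)
is a union bound over the subsets of $X$ of size $z$.

\section{Lower Bounds under Random Arrivals and Partitions}

Section~\ref{sec:rounds} reduces both models to a common one. We construct the instances
in Section~\ref{sec:inst} and bound their optima in Section~\ref{sec:opt}. In
Section~\ref{sec:hide} we show that they are indistinguishable, and in
Section~\ref{sec:finish} we complete the proofs.

\subsection{Reduction to Rounds}\label{sec:rounds}

\begin{defn}[Round algorithm]
Let $E_1,\dots,E_P$ be random sets of names, independent of the matroids. Each $E_k$
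contains every name independently with probability $1/2$. The dependence between
different $E_k$ is arbitrary. A \emph{$P$-round algorithm with carry $s$} starts with
$K_0=\emptyset$. In round $k$ it makes adaptive queries on subsets of
\[
X_k:=E_k\cup K_{k-1},
\]
and then chooses $K_k\subseteq X_k$ with $|K_k|\le s$. It remembers all answers. It may
use random coins that are correlated with the $E_k$ but independent of the matroids.
\end{defn}

We may assume that the limits on queries and carry are enforced for every sequence of
answers, by stopping the algorithm if it would violate them.

\begin{lemma}\label{lem:reduce}
A $p$-pass algorithm storing $s$ elements is simulated by a $2p$-round algorithm with
carry $s$. A robust protocol with $P$ turns that transmits $s$ elements is simulated by a
$P$-round algorithm with carry $s$. The number of queries does not increase.
\end{lemma}

\begin{proof}
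Generate the order of a pass by giving the elements independent uniform times in
$[0,1]$. Its two rounds consist of the elements with times below and above $1/2$, and
$K_k$ is the set stored at the end of round $k$.

In a protocol, the speaking party owns each element independently with probability at
most $1/2$. Enlarge its share at random to obtain $E_k$, and let $K_k$ be the set of all
elements transmitted so far.
\end{proof}

\subsection{The Instances}\label{sec:inst}

\begin{defn}[Parameters]
Given $P\ge1$, let $m\ge2$ be the least integer such that $2^m\ge200C^5$, where
\[
L=P(m+1),\qquad C=2(L+1).
\]
Then $m=O(\log 2P)$ and $6P\le C=O(P\log 2P)$. Given positive integers $z$ and $n_0$,
set
\[
\alpha=20C^3z,\qquad \Lambda=C\alpha,\qquad \Delta=3(m+1)z,\qquad r_0=(C^3+1)\alpha .
\]
\end{defn}

Here $\alpha$ is the number of paths, $\Lambda$ is the size of a class in a layer, and
$\Delta$ is the unit of slack.

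\paragraph{Layers and classes.}
There are two \emph{sides} $\sigma\in\{+,-\}$. For $0\le\ell\le L$ there is a
\emph{layer} $V^\sigma_\ell$ and a \emph{class} $c^\sigma_\ell$. So there are $C$ layers
and $C$ classes, and every class occurs in every layer. We call $c^\sigma_\ell$ the
\emph{home class} of $V^\sigma_\ell$. The layer is a \emph{main layer} if $m+1$ divides
$\ell$, and a \emph{relay layer} otherwise.

The \emph{level} of $c^\sigma_\ell$ is $1+\lfloor\ell/(m+1)\rfloor\in[P+1]$. Let $u_j$ be
the number of classes of level at least $j$.

Each layer has an \emph{outer port} and an \emph{inner port}. For $1\le\ell\le L$, a
\emph{gap} joins the inner port of $V^\sigma_{\ell-1}$ to the outer port of
$V^\sigma_\ell$. One more gap, the \emph{bridge}, joins the inner ports of $V^+_L$ and
$V^-_L$. There are $C-1$ gaps.

\paragraph{Elements.}
An element is attached to one or two ports, and it has a class at each of them. An
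\emph{arc} in a gap is attached to the two ports of that gap. An arc may be \emph{tied}
to a node at a port, in which case it has the class of that node there.

\begin{itemize}
\item \emph{Nodes.} Each layer has $\Lambda$ nodes of each class. A node is attached to
both ports of its layer, with the same class.

\item \emph{Terminals.} Each side $\sigma$ has $\alpha$ terminals. They are attached only
to the outer port of $V_0^\sigma$, with class $c_0^\sigma$.

\item \emph{Fillers.} Each gap has $n_0$ arcs of each class $c$, with class $c$ at both
ports.

\item \emph{Chains.} Fix a side $\sigma$ and $k\in[P]$, and let $h=(k-1)(m+1)$. For every
class $c$ of level greater than $k$, of either side, there are $\alpha$ \emph{chains of
level $k$ with target $c$}.

A chain uses nodes $v_1,\dots,v_m$, where $v_i$ is a node of the home class in
$V^\sigma_{h+i}$. Different chains use different nodes, which is possible since
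$\alpha u_{k+1}\le\Lambda$. The chain has arcs $a_1,\dots,a_m$, where $a_i$ lies between
$V^\sigma_{h+i}$ and $V^\sigma_{h+i+1}$. For $i<m$, the arc $a_i$ is tied to $v_i$ and to
$v_{i+1}$. The \emph{exit arc} $a_m$ is tied to $v_m$, and has class $c$ at the outer port
of $V^\sigma_{h+m+1}$.

The chain is \emph{live} if its target is $c^\sigma_{h+m+1}$, and is a \emph{decoy}
otherwise. A live chain has one more arc $a_0$, between $V^\sigma_h$ and
$V^\sigma_{h+1}$. It has class $c^\sigma_h$ at the inner port of $V^\sigma_h$, and it is
tied to $v_1$.

\item \emph{Bridge arcs.} The bridge has $\alpha$ further arcs, with class $c_L^+$ at
$V_L^+$. Their class at $V_L^-$ is $c_L^-$ in the \textsc{Yes} instance and $c_L^+$ in the
\textsc{No} instance.
\end{itemize}

The last item is the only difference between the instances. We call chain arcs and bridge
arcs \emph{special}. Each gap has at most $\Lambda$ special arcs. The tied pairs at a port
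are disjoint and lie in the home class. If that class has level $j$, they belong to chains
of level $j$.

\paragraph{Matroids.}
Fix a port. For a class $c$ of level $j$, define a matroid $\G_c$ on the elements that have
class $c$ at this port. A set is independent in $\G_c$ if it contains at most $z$ tied
pairs and at most $\Lambda+j\Delta$ elements. This is a matroid: take the partition matroid
that forbids tied pairs, elongate it by $z$, and truncate.

Let $\G_{P+2}$ be the empty matroid. For $j=P+1,\dots,1$, let
\begin{equation}\label{eq:port}
\G_j=\text{the truncation of }\ \G_{j+1}\oplus\bigoplus_{c\text{ of level }j}\G_c
\ \text{ to }\ b_j:=u_j\bigl(\Lambda+(j-1)\Delta\bigr).
\end{equation}
The \emph{port matroid} is $\G_1$. Note that $b_1=C\Lambda$, and that $b_j\le2C\Lambda$
for all $j$.

The matroid $\M_1$ is the direct sum of the outer ports of side $+$, the inner ports of
side $-$, and the free matroid on the terminals of side $-$. The matroid $\M_2$ is defined
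in the same way with the sides exchanged. Every element occurs exactly once in each of
them.

\subsection{The Optima}\label{sec:opt}

Call a set \emph{strictly independent} at a port if it contains no tied pair and at most
$\Lambda$ elements of each class. These sets form a matroid, and they are independent in
the port matroid.

Conversely, suppose that $S$ has $t_c$ elements and $\pi_c$ tied pairs in class $c$. Its
strict rank is $\sum_c\min\{t_c-\pi_c,\Lambda\}$. Its rank in the port matroid is at most
$\sum_c\min\{t_c-\pi_c+z,\ \Lambda+(P+1)\Delta\}$. Therefore
\begin{equation}\label{eq:slack}
\text{port rank of }S\ \le\ \text{strict rank of }S\ +\ C(P+1)\Delta .
\end{equation}

\begin{lemma}\label{lem:opt}
In both instances, both matroids have rank $r_0$. The \textsc{Yes} instance has a common
basis. In the \textsc{No} instance, $\mu(E)\le r_0-\alpha/2$.
\end{lemma}

\begin{proof}
Each matroid consists of $C$ ports and $\alpha$ free elements. Each port has rank
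$C\Lambda$, which is attained by its nodes. So the rank is $C^2\Lambda+\alpha=r_0$.

\emph{The \textsc{Yes} instance.} Start with all nodes, and delete $\alpha$ nodes of the
home class from each layer. In a relay layer delete the nodes of the live chains, and in a
main layer choose them arbitrarily. Add the terminals, the arcs of the live chains, and the
bridge arcs.

Every port receives $\alpha$ elements of its home class, and any node tied to one of them
has been deleted. So the set is strictly independent at every port. Its size is
$C^2\Lambda-C\alpha+2\alpha+(C-1)\alpha=r_0$.

\emph{The \textsc{No} instance.} In layer $V_\ell^\sigma$, \emph{mark} all nodes of the
classes $c^\sigma_i$ with $i<\ell$. Also mark the whole home class if the layer is a main
layer, and mark the nodes of the live chains if it is a relay layer. Assign each marked
node to the outer port of its layer, and each unmarked node to the inner port.

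We show that every other element is spanned, in the strict matroid of one of its ports, by
the nodes assigned to that port. A node spans an arc tied to it, and the $\Lambda$ nodes of
a class span every element of that class.
\begin{itemize}
\item A terminal is spanned at its port, since $c_0^\sigma$ is marked in $V_0^\sigma$.

\item Consider a filler of class $c$ between $V^\sigma_{\ell-1}$ and $V^\sigma_\ell$. If no
node of class $c$ in $V^\sigma_{\ell-1}$ is marked, it is spanned at the inner port of that
layer. Otherwise $c=c_i^\sigma$ with $i<\ell$, and it is spanned at the outer port of
$V^\sigma_\ell$.

\item An arc of a live chain is spanned at its outer port. There it is either tied to a
marked node or has the home class of a main layer.

\item An arc $a_i$ of a decoy is spanned at its inner port, where it is tied to the
unmarked node $v_i$.

\item An arc in the bridge has the same class at both ports. That class belongs to one
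side, and none of its nodes is marked on the other side. The arc is spanned at the inner
port of that other side.
\end{itemize}
Assign each element to a port where it is spanned. This gives a cover of $E$, whose strict
ranks sum to the number of nodes, $C^2\Lambda$. There are $2C$ ports, and
$(P+1)(m+1)\le C$. By Theorem~\ref{thm:edmonds} and \eqref{eq:slack},
\[
\mu(E)\le C^2\Lambda+2C^2(P+1)\Delta\le C^2\Lambda+6C^3z\le r_0-\alpha/2 . \qedhere
\]
\end{proof}

\subsection{Indistinguishability}\label{sec:hide}

Reserve a set of names for each layer, each gap and each set of terminals. Assign the names
within each of these sets by an independent uniformly random bijection. We use the same
naming for both instances.

\begin{proposition}\label{prop:main}
Let $s_0=n_0/(120C^4)$, and suppose that $s_0\ge r_0$ and $z\ge40C^5\ln(20C^4)$. Consider a
$P$-round algorithm with carry at most $s_0$ that makes at most $Q=\exp(z/(40C^5))$
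queries. Its acceptance probabilities on the two randomly named instances differ by at most
$1/5$.
\end{proposition}

We compare the real run with a \emph{simulated run}, which has limited information about the
instance.

\paragraph{The simulated run.}
We define views $\V_0,\V_1,\dots,\V_P$ together with the run. The view $\V_0$ consists of
the algorithm's coins and the sets $E_1,\dots,E_P$. Suppose that the run through round $k-1$,
and hence $X_k$, is determined by $\V_{k-1}$. Then $\V_k$ consists of $\V_{k-1}$ and:
\begin{enumerate}
\item[(V1)] for every name and each of its ports, its class there, if that class has level at
most $k$;
\item[(V2)] all tied pairs, given as pairs of names, in chains of level less than $k$;
\item[(V3)] the tied pairs in chains of level $k$ whose arc has its name in $X_k$.
\end{enumerate}
In round $k$, an element is \emph{hidden} at a port if its class there has level greater than
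$k$.

To answer a query $S\subseteq X_k$, we evaluate its rank at each port using \eqref{eq:port},
with one change. Let $S^*$ be the set of elements of $S$ hidden at that port. We replace the
rank of $S^*$ in $\G_{k+1}$ by
\begin{equation}\label{eq:sim}
\min\{|S^*|,\ b_{k+1}\}.
\end{equation}
The ranks in the matroids $\G_c$ of level at most $k$ are given by (V1)--(V3). So the run
through round $k$ is determined by $\V_k$.

The bridge arcs are hidden at both ports in all $P$ rounds. Consequently, the simulated run
is the same for the \textsc{Yes} and \textsc{No} instances.

\paragraph{Symmetries.}
The \emph{type} of a chain of level $k$ is the largest $i\in[m]$ such that the name of $a_i$
is not in $X_k$. If there is no such $i$, the type is $0$.

\begin{lemma}\label{lem:sym}
Each of the following changes to the naming preserves $\V_k$.
\begin{enumerate}
\item[(S1)] Permuting the names of the hidden nodes of a layer.
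\item[(S2)] Permuting the names of the arcs in a gap that are hidden at both ports.
\item[(S3)] For $j<k$, exchanging all names between two chains of level $j$ on the same side,
whose targets both have level greater than $k$.
\item[(S4)] For $1\le i<m$, exchanging the names of $v_{i+1},a_{i+1},\dots,v_m,a_m$ between two
chains of level $k$ and type $i$ on the same side. This also preserves the types.
\end{enumerate}
For $k=0$, statement (S2) holds with all arcs regarded as hidden.
\end{lemma}

\begin{proof}
Each $X_j$ is determined by $\V_{j-1}$. By induction on $j\le k$, it suffices to check that
(V1)--(V3) are unchanged when the sets $X_j$ are held fixed.

The changes (S1) and (S2) affect only classes and ties of level greater than $k$.

In (S3), both chains are decoys, because a live chain of level $j$ has a target of level
$j+1\le k$. The set of tied pairs of names stays the same. Only the hidden classes of the two
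exit names are exchanged.

In (S4), the hidden classes of the two exit names are again exchanged. The only ties that change
are those between $a_i$ and $v_{i+1}$ in the two chains. They have level $k$, and the names of
these two arcs are not in $X_k$, so they are not in the view. All the arc names that move are in
$X_k$, so the types are preserved.
\end{proof}

Each item of Lemma~\ref{lem:sym} generates a group of permutations of a \emph{block} of names.
For (S3) and (S4), the block consists of the exit names of the chains concerned. The naming is
uniform, so conditioned on $\V_k$ and on the orbit of the naming under this group, the names in
the block are uniformly permuted. We can therefore apply Lemma~\ref{lem:conc} to any set of names
determined by $\V_k$.

Put $\delta=\exp(-z/(20C^5))$. Since $\Lambda=20C^4z$, Lemma~\ref{lem:conc}(a) gives probability
at most $\delta$ whenever $|X|\le2C\Lambda$.

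\begin{lemma}\label{lem:rare}
Fix a gap and $0\le k\le P$. Let $X$ be a set of at most $s_0$ names determined by $\V_k$. With
probability at least $1-\delta$, the set $X$ contains at most $z$ special arcs of this gap that are
hidden at both ports in round $k$.
\end{lemma}

\begin{proof}
The block in (S2) has at least $n_0$ names, and at most $\Lambda$ of them are special. By
Lemma~\ref{lem:conc}(b), the probability of failure is at most
$(es_0\Lambda/(zn_0))^z=(e/6)^z\le\delta$.
\end{proof}

The next lemma says that the algorithm can follow only a few chains to their end, and that the
others are evenly spread.

\begin{lemma}\label{lem:chains}
With probability at least $1-1/20-(C+C^2)\delta$, the following hold in the simulated run, for
every $k\in[P]$ and both sides.
\begin{enumerate}
\item At most $(m+1)z$ chains of level $k$ have type $0$.
\item Let $1\le i<m$, and let $t_i$ be the number of chains of level $k$ and type $i$. At most
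$t_i/u_{k+1}+z$ of them have any given target.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Property 1.} A chain of type $0$ either has all of $a_1,\dots,a_m$ in $E_k$, or has one of
them in $K_{k-1}$.

The expected number of chains of the first kind is at most $\Lambda2^{-m}$. By Markov's inequality
and a union bound, their number exceeds $z$ for some level and side with probability at most
\[
\frac{2P\Lambda2^{-m}}{z}=40PC^42^{-m}\le\frac1{20}.
\]
The set $K_{k-1}$ is determined by $\V_{k-1}$, and the arcs of chains of level $k$ are hidden at
both ports in round $k-1$. By Lemma~\ref{lem:rare}, the set $K_{k-1}$ contains at most $z$ of these
arcs in each of the $m$ gaps. Each gap belongs to at most one level, so the total probability of
failure here is at most $C\delta$.

\emph{Property 2.} Condition on $\V_{k-1}$, which fixes $X_k$. By (S2) for round $k-1$, permuting
the tuples of names of $(a_1,\dots,a_m)$ among the chains of level $k$ on one side preserves the
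distribution. It permutes their types. So, given $t_i$, the chains of type $i$ form a uniformly
random subset of these chains.

Exactly a $1/u_{k+1}$ fraction of the chains have a given target, and $t_i\le\Lambda$. Now apply
Lemma~\ref{lem:conc}(a), with a union bound over at most $2PmC\le C^2$ choices of level, side, type
and target.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix one of the two instances. We show that, with probability at least $9/10$, every answer in the
simulated run is correct. On that event the real and simulated runs coincide. The simulated run is
the same for both instances, so this proves the proposition.

Fix a round $k$, the index of a query $S$ in that round, and a port of the queried matroid. Write
$u=u_{k+1}$. Let $S'$ consist of the first $\min\{|S^*|,b_{k+1}\}$ names of $S^*$, in a fixed order of
the names. Then $S'$ is determined by $\V_k$, and $|S'|\le2C\Lambda\le s_0$. The value \eqref{eq:sim}
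is always an upper bound on the true rank, and it is correct if $S'$ is independent in $\G_{k+1}$.

Fix a class $c$ of level greater than $k$. We bound the number of elements of $S'$ with class $c$ at
this port. A hidden element is a node, an arc hidden at both ports, or the exit arc of a chain of level
at most $k$. At most one gap meets the port, so the exit arcs all come from one level and one side. In
each case below, $X$ denotes the intersection of $S'$ with the block in question.

\begin{itemize}
\item \emph{Nodes.} In the block (S1), exactly a $1/u$ fraction of the nodes have class $c$. Except with
probability $\delta$, the set $X$ contains at most $|X|/u+z$ of them.

\item \emph{Arcs hidden at both ports.} In the block (S2), the fillers of class $c$ form at most a $1/u$
fraction. Except with probability $\delta$, the set $X$ contains at most $|X|/u+z$ of them. By
Lemma~\ref{lem:rare}, except with probability $\delta$, it also contains at most $z$ special arcs.

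\item \emph{Exit arcs of level $j<k$.} The hidden ones form the block (S3), which has exactly $\alpha$ arcs
of each hidden class. Except with probability $\delta$, the set $X$ contains at most $|X|/u+z$ of class
$c$.

\item \emph{Exit arcs of level $k$.} Those of type $m$ are not in $X_k$, so they are not in $S'$. By
Lemma~\ref{lem:chains}, at most $(m+1)z$ have type $0$. Each other type forms a block (S4). Except with
probability $\delta$, the number of arcs of class $c$ in $X$ exceeds its conditional mean by at most $z$. On
the event of Lemma~\ref{lem:chains}, this mean is at most $|X|/u+z$. Thus there are at most $|X|/u+2z$ such
arcs for each of the $m-1$ types.
\end{itemize}

Suppose that none of these exceptions occurs. The blocks are disjoint, so the number of elements of $S'$ of
class $c$ is at most
\[
\frac{|S'|}{u}+3z+(m+1)z+2(m-1)z\ \le\ \frac{b_{k+1}}{u}+\Delta\ =\ \Lambda+(k+1)\Delta .
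\]
This respects the size bound of every $\G_c$ of level at least $k+1$. For $j\ge k+2$, summing over the classes
of level at least $j$ gives at most $u_j(\Lambda+(k+1)\Delta)\le b_j$ elements. We also have $|S'|\le b_{k+1}$
by construction. Finally, every tied pair in $S'$ contains a special arc hidden at both ports, so there are at
most $z$ tied pairs. Hence $S'$ is independent in $\G_{k+1}$.

For one query there are $C$ ports, each with at most $1+C(m+1)\le C^2$ exceptional events. There are at most
$PQ$ choices of a round and a query index. Together with Lemma~\ref{lem:chains}, the probability of an incorrect
answer is at most
\[
\frac1{20}+\bigl(C+C^2+PQC^3\bigr)\delta
\ \le\ \frac1{20}+C^4Q\delta
\ =\ \frac1{20}+C^4e^{-z/(40C^5)}
\ \le\ \frac1{10}. \qedhere
\]
\end{proof}

\subsection{Completing the Proofs}\label{sec:finish}

\begin{proof}[Proof of Theorems~\ref{thm:stream} and~\ref{thm:comm}]
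Let $(\epsilon,r,n)$ be admissible. Since $C=O(P\log 2P)$, we can choose
$P=\Omega(\epsilon^{-1/3}/\log(1/\epsilon))$ such that $8C^3\le1/\epsilon$. Set
\[
z=\left\lfloor\frac{r}{20C^3(C^3+1)}\right\rfloor,
\qquad
n_0=\left\lfloor\frac{n-3r}{C^2}\right\rfloor .
\]
Then $z\ge1$ and $r/2\le r_0\le r$. Add $r-r_0$ elements that are free in both matroids. There are now at most
$3r$ elements other than fillers, and at most $C^2n_0$ fillers. Add loops until there are exactly $n$ elements.
The added elements have publicly known names, so they do not affect Proposition~\ref{prop:main}.

By Lemma~\ref{lem:opt}, both matroids now have rank $r$, and the \textsc{Yes} instance has a common basis. In the
\textsc{No} instance,
\[
r-\mu(E)\ \ge\ \frac{\alpha}{2}\ \ge\ \frac{r}{4(C^3+1)}\ >\ \epsilon r .
\]

It remains to check the hypotheses of Proposition~\ref{prop:main}. We have $n_0\ge n/(2C^2)$, so
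\[
s_0\ \ge\ \frac{n}{240C^6}\ \ge\ \frac{\epsilon^2n}{4}\ \ge\ r .
\]
Also $z/(40C^5)=\Omega(r/C^{11})=\Omega(\epsilon^{11/3}r)$. For small $\epsilon$ this exceeds $\epsilon^4r$. Since
$r\ge\epsilon^{-4}$, it is $\Omega(\epsilon^{-1/3})$, and so it also exceeds $\ln(20C^4)$.

An algorithm for the gap problem has acceptance probabilities that differ by at least $1/3$ on the two instances.
By Proposition~\ref{prop:main} and Lemma~\ref{lem:reduce}, it needs more than $P/2$ passes, or more than $P$ turns.
\end{proof}

\section{A Polynomial Upper Bound}\label{sec:upper}

This section is included for completeness; the existence of such algorithms is due to \cite{HK}. Write
$\mu=\mu(E)$.

\begin{proposition}\label{prop:upper}
In any arrival order, a $(1-\epsilon)$-approximation can be computed with $O(\epsilon^{-3})$ passes,
$O(\mu/\epsilon^3)$ stored elements and polynomially many queries.
\end{proposition}

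\begin{proof}
Let $K=\lceil8/\epsilon\rceil$ and $D=K^2$. We maintain a stored set $H$, initially empty. For $0\le k\le K+1$,
let
\[
f_k(Y,Z)=(D+k)\rho_1(Y)+D\rho_2(Z),
\]
and let $\phi_k$ be its minimum over the covers of $H$. Before each pass, use submodular minimization to find a
partition $(Y_k,Z_k)$ of $H$ attaining $\phi_k$. During the pass, for each $k\in[K]$, greedily collect a maximal
common independent set $J_k$ of the contractions $\M_1/Y_{k-1}$ and $\M_2/Z_{k+1}$. Then add all the $J_k$ to $H$.

\emph{Each pass raises $\phi_k$ by at least $|J_k|/3$.} Let $(Y,Z)$ be any cover of $H\cup J_k$. Put
$a=\rho_1(Y\mid Y_{k-1})$ and $b=\rho_2(Z\mid Z_{k+1})$, so that $a+b\ge|J_k|$.

Let $b'=\rho_2(Z_{k-1}\mid Z)$. Compare $(Y_{k-1},Z_{k-1})$ with the cover $(Y\cup Y_{k-1},Z\cap Z_{k-1})$.
Optimality and submodularity give $(D+k-1)a\ge Db'$. Hence
\[
\phi_k\le f_k(Y\cap Y_{k-1},Z\cup Z_{k-1})\le f_k(Y,Z)-(D+k)a+Db'\le f_k(Y,Z)-a .
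\]
Similarly, $a'=\rho_1(Y_{k+1}\mid Y)$ satisfies $Db\ge(D+k+1)a'$. Since $k+1\le D$,
\[
\phi_k\le f_k(Y\cup Y_{k+1},Z\cap Z_{k+1})\le f_k(Y,Z)+(D+k)a'-Db\le f_k(Y,Z)-b/2 .
\]
Finally, $\max\{a,b/2\}\ge|J_k|/3$, which proves the claim.

\emph{Progress.} By maximality of $J_k$, the spans of $Y_{k-1}\cup J_k$ and $Z_{k+1}\cup J_k$ cover $E$. So
$\mu\le\rho_1(Y_{k-1})+\rho_2(Z_{k+1})+2|J_k|$. By Theorem~\ref{thm:edmonds}, we also have
$\rho_1(Y_k)+\rho_2(Z_k)\le(1+2/K)\mu(H)$. Summing over $k$ gives
\[
K\mu\le(K+6)\mu(H)+2\sum_k|J_k| .
\]
Thus $\sum_k|J_k|\ge\mu$ as long as $\mu(H)<(1-\epsilon)\mu$. The potential $\sum_{k=1}^K\phi_k$ never exceeds
$2K^3\mu$. So after $6K^3+1$ passes we have $\mu(H)\ge(1-\epsilon)\mu$, and at most $6K^3\mu$ elements are ever
collected. We output a maximum common independent subset of $H$.
\end{proof}

\end{document}
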